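\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\underline{d}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Maximal rank in positive characteristic]{The maximal rank property of monomial complete intersections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Stanley, the powers of a general linear form have maximal rank on every artinian monomial complete intersection in characteristic zero. Cook and others determined when this remains true in characteristic $p$. We replace the powers by arbitrary forms and give a numerical criterion for the resulting maximal rank property. The criterion is always necessary. We prove that it is sufficient in characteristic two, in at most four variables, and in $n+1\geq5$ variables for all but $n-3$ values of the largest generating degree.

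For generators of one degree in at least five variables, with socle degree $t$, Cook's bound $p>t$ becomes the case $M=t$ of a sharp bound $p>(t+M)/2$. This bound governs products in which each linear factor is repeated at most $M$ times.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field, and let $A$ be a standard graded artinian $K$-algebra. A form $f$ of degree $k$ has \emph{maximal rank} if each map $\times f:[A]_i\to[A]_{i+k}$ is injective or surjective. The algebra has the \emph{weak Lefschetz property} if some linear form has maximal rank, and the \emph{strong Lefschetz property} if all powers of some linear form do. Between these lies the \emph{maximal rank property} of Migliore and Mir\'o-Roig~\cite{MM}, which asks for a form of maximal rank in every degree. We study it for
\[
A_{\dd}=K[x_0,\ldots,x_n]/(x_0^{d_0},\ldots,x_n^{d_n}),\qquad \dd=(d_0,\ldots,d_n),
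\]
whose socle degree is $t=\sum(d_i-1)$. The starting point is the following result.

\begin{theorem}[Stanley~\cite{St}]
In characteristic zero, $A_{\dd}$ has the strong Lefschetz property.
\end{theorem}

Now let $K$ have characteristic $p>0$. Cook~\cite[Theorems~7.1 and~7.2]{Co} classified the strong Lefschetz property when $p=2$ and when the $d_i$ are equal. For equal degrees and $n\geq2$ it holds exactly when $p>t$. Lundqvist and Nicklasson~\cite{LN,Ni} finished that classification. The weak Lefschetz property was classified for equal degrees by Brenner and Kaid~\cite{BK} and Kustin and Vraciu~\cite{KV}, and recently for all degrees by Kyomuhangi, Marangone, Raicu, and Reed~\cite{KMRR2} and by LaClair~\cite{La}.

These classifications leave open whether other forms have maximal rank when the powers of a linear form do not. Buchweitz and Chen~\cite{BC} found particular forms of maximal rank in three and four variables, and \cite{MMN1} contains a failure in characteristic two. We know of no earlier classification.

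We give a numerical condition, \eqref{eq:star} below, that is necessary for the maximal rank property. Let $d_0\geq\cdots\geq d_n\geq2$ and $\tau=\sum_{i\geq1}(d_i-1)$. We prove that the condition is sufficient, except possibly when $p$ is odd and $\tau<d_0<\tau+n-2$ (see Theorem~\ref{thm:main}). We do not settle that range, which is empty in at most four variables. For $d_0\leq\lceil t/2\rceil$, it turns out that the weak Lefschetz property implies the maximal rank property, apart from an explicit family in four variables (see Theorem~\ref{thm:wlp}). For equal degrees the two properties are equivalent, and for $n\geq4$ we obtain a single sharp bound whose extreme cases are the bounds of Cook and of Kustin and Vraciu (see Theorem~\ref{thm:equal}).

Section~\ref{sec:est} sets up two degenerations that produce forms of maximal rank. Section~\ref{sec:bound} gives the obstruction and a bound on the characteristics in which it can occur. Section~\ref{sec:two} treats forms of degrees one and two. Higher degrees are treated in Section~\ref{sec:dom} when $d_0>\tau$ and in Section~\ref{sec:bal} when $d_0\leq\tau$. The classifications are assembled in Section~\ref{sec:conc}.

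\section{Establishing maximal rank}\label{sec:est}

From now on $K$ has characteristic $p>0$, and $q>1$ denotes a power of $p$ unless we say otherwise. A list $\dd$ of positive integers need not be ordered, and entries equal to $1$ may be deleted. For a list $S$, put
\[
\tau(S)=\sum_{d\in S}(d-1),\qquad \sigma_q(S)=\sum_{d\in S}\bigl((d-1)\bmod q\bigr).
\]
Let $\tau_j=\sum_{i\neq j}(d_i-1)$. The entry $d_j$ \emph{dominates} if $d_j>\tau_j$. The list is \emph{balanced} if no entry dominates, that is, if $\max d_j\leq\lceil t/2\rceil$.

We write $\int g$ for the coefficient of the socle monomial in $g$. The pairing $\int gg'$ is perfect. A form of degree $k\equiv t\pmod2$ is \emph{nondegenerate} if it maps $[A_{\dd}]_{(t-k)/2}$ bijectively onto $[A_{\dd}]_{(t+k)/2}$. This is an open condition, and it is vacuous for $k>t$. A \emph{product of type $(e_1,\ldots,e_r)$} is a form $\ell_1^{e_1}\cdots\ell_r^{e_r}$ with the $\ell_j$ linear. For $k\equiv t\pmod 2$, we say that $\dd$ \emph{satisfies $P_k$} if a general product of $k$ linear forms is nondegenerate.

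\begin{lemma}\label{lem:middle}
A form $f$ of degree $k$ has maximal rank if and only if it is injective on $[A_{\dd}]_i$ whenever $2i+k\leq t$, and it suffices to check the largest such $i$. In particular, $f$ has maximal rank if $f$, or $\ell f$ for some linear form $\ell$, is nondegenerate.
\end{lemma}
\begin{proof}
The Hilbert function is symmetric and unimodal, so maximal rank means injectivity when $2i+k\leq t$. The other maps are dual to these. Finally, a nonzero homogeneous element has nonzero multiples in all higher degrees up to $t$.
\end{proof}

\subsection{Merging two variables}

Let $a\geq b\geq2$. With $z=x+y$, we have $K[x,y]/(x^b,y^a)=K[x,z]/I$, where $I=(x^b,(z-x)^a)$. For the reverse lexicographic order with $x>z$, the standard monomials are $x^sz^j$ with $s<b$ and $j<\lambda_s$, for certain $\lambda_0\geq\cdots\geq\lambda_{b-1}\geq1$. Since $\operatorname{in}(I+(z^j))=\operatorname{in}(I)+(z^j)$ for all $j$, comparing Hilbert functions gives an isomorphism of graded $K[z]$-modules
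\begin{equation}\label{eq:jordan}
K[x,z]/I\cong\bigoplus_{s<b}\bigl(K[z]/(z^{\lambda_s})\bigr)(-s).
\end{equation}
If $\lambda=\lambda_s=\cdots=\lambda_{s+\mu-1}$ is a maximal string of equal values, we call $(\lambda,\mu)$ a \emph{piece} of $(a,b)$ of \emph{depth} $s$. The piece of depth zero is the \emph{top piece}. Duality reverses the order of the summands of length $\lambda$, so $s+(s+\mu-1)+(\lambda-1)=a+b-2$. Together with $s+\mu\leq b$, this gives
\begin{equation}\label{eq:piece}
\lambda+\mu=a+b-2s,\qquad \lambda-\mu\geq a-b.
\end{equation}
If $a,b\leq q$, then $z^q=0$, so $\lambda,\mu\leq q$.

The pair is \emph{inert} if it has only one piece. This means that $z^a=0$. By Lucas' theorem, it happens exactly when $a$ is divisible by a power of $p$ that is at least $b$.

For $\dd=(a,b,S)$, the lists $(\lambda,\mu,S)$ are the \emph{branches} obtained by \emph{merging} $a$ and $b$. If the pair is not inert, then the algebra of each branch has smaller dimension than $A_{\dd}$. The next proposition combines the passage to initial ideals, as in~\cite{Wi}, with the idea of the central simple modules of~\cite{HW}.

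\begin{proposition}\label{pro:merge}
Merge two entries of $\dd$.
\begin{enumerate}
\item[(i)] If a general product of a given type is nondegenerate on every branch, then it is nondegenerate on $A_{\dd}$.
\item[(ii)] If $A_{\dd}$ has the weak Lefschetz property, then so does every branch.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Filter $A'=K[x,z]/\operatorname{in}(I)\otimes A_S$ by the ideals $(x^s)$, where $s$ runs over the depths. The quotients are the modules $A_{(\lambda,\mu,S)}(-s)$, and $A_{(\lambda,\mu,S)}$ has socle degree $t-2s$. Hence a general product of the given type, of degree $k$, maps $[A']_{(t-k)/2}$ bijectively onto $[A']_{(t+k)/2}$. Now $A'$ is the special fibre of a flat family whose other fibres are obtained from $A_{\dd}$ by rescaling $z$. The claim follows by semicontinuity.

(ii) By \cite[Proposition~2.2]{MMN2}, a monomial algebra has the weak Lefschetz property exactly when the sum of the variables has maximal rank. Write this sum as $z+\ell_S$. By \eqref{eq:jordan}, $A_{\dd}$ is the direct sum of the $A_{(\lambda,\mu,S)}(-s)$ as a module over $K[z]\otimes A_S$. So $z+\ell_S$ is injective on $A_{(\lambda,\mu,S)}$ in degrees below $(t-2s)/2$.
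\end{proof}

\subsection{Splitting off a linear factor}

\begin{lemma}\label{lem:split}
Write $A_{\dd}=B[x]/(x^a)$ with $a\geq2$. Let $f$ be a form with image $f_0$ in $B=A_{\dd}/(x)$, and let $L\in[B]_1$. Suppose that $f$ is nondegenerate on $B[x]/(x^{a-1})$ and that $L^af_0$ is nondegenerate on $B$. Then $(x-\varepsilon L)f$ is nondegenerate on $A_{\dd}$ for general $\varepsilon\in K$.
\end{lemma}
\begin{proof}
Let $i=(t-1-\deg f)/2$, and regard $\varepsilon$ as a variable. If the claim fails, then $(x-\varepsilon L)fg=0$ for some $g\in[A_{\dd}]_i\otimes K[\varepsilon]$ with $g(0)\neq0$. Setting $\varepsilon=0$ and using the first hypothesis gives $g(0)=x^{a-1}u$ with $0\neq u\in[B]_{i-a+1}$.

Write $fg=\sum_{s<a}h_sx^s$ with $h_s\in B[\varepsilon]$. Then $h_{s-1}=\varepsilon Lh_s$ for $0\leq s<a$, where $h_{-1}=0$. Thus $L^ah_{a-1}=0$. At $\varepsilon=0$ this reads $L^af_0u=0$, contrary to the second hypothesis.
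\end{proof}

\begin{proposition}\label{pro:many}
Let $k\equiv t\pmod2$ and $m=(\tau_0+k-1-d_0)/2$. If $m<0$ or $k\geq n+m$, then $\dd$ satisfies $P_k$.
\end{proposition}
\begin{proof}
We show, by induction on $\tau_0$, that a general product of degree $k$ and any type is nondegenerate if $m<0$ or if at least $n+m$ of its exponents equal $1$. Notice that $(t+k)/2=d_0+m$. So $x_0^k$, which is a product of every type, is nondegenerate if $m<0$. It is also nondegenerate if $n=0$.

Otherwise, remove a factor of exponent $1$ and apply Lemma~\ref{lem:split} with $x=x_n$. In its first hypothesis, $m$ has decreased by one. In its second, $m$ is unchanged and $n$ has decreased by one. By induction, both hold for general choices of the linear forms.
\end{proof}

\subsection{Multinomial coefficients}

For a vector $a$, let $|a|$ be the sum of its entries.

\begin{lemma}\label{lem:coins}
Let $a$ be a vector of non-negative integers with $\sum_i(a_i\bmod q)\leq k(q-1)$ for all $q$. Then $a$ is a sum of $k$ non-negative integer vectors $b$ whose multinomial coefficients $|b|!/\prod b_i!$ are prime to $p$. If, for some power $Q$ of $p$, all $a_i<Q$ and $|a|=k(Q-1)$, then we may take each $|b|=Q-1$.
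\end{lemma}
\begin{proof}
Use base $p$ expansions to write each $a_i$ as a sum of powers of $p$, which we call coins. Go through the values $p^e>1$ in decreasing order. Whenever there are more than $k(p-1)$ coins of value $p^e$ in all, change each surplus coin into $p$ coins of value $p^{e-1}$.

Suppose that more than $k(p-1)$ coins of value $1$ remain. Let $q>1$ be the least value at which no coin was changed. The coins of value below $q$ then total $\sum(a_i\bmod q)$, but they also total more than $k(q-1)$, a contradiction. So the coins can be put into $k$ piles, each with at most $p-1$ coins of each value. Each pile gives a vector $b$ whose entries add without carries, and Kummer's theorem applies. In the last case all coins have value below $Q$. Then each $|b|\leq Q-1$, and equality is forced.
\end{proof}

\section{Bounding failure of maximal rank}\label{sec:bound}

\subsection{An obstruction from Frobenius}

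For a vector $\kappa=(\kappa_0,\ldots,\kappa_n)$ of positive integers, put
\[
T(\kappa)=\sum_i(\kappa_i-1),\qquad w_j(\kappa)=\kappa_j-\sum_{i\neq j}(\kappa_i-1).
\]
Then $w_j\equiv T+1\pmod2$, and $w_i+w_j\leq2$ for $i\neq j$. Let $w(\kappa)$ be the least positive integer that is congruent to $T+1$ modulo $2$ and is at least every $w_j$. By the Clebsch--Gordan rule, $w$ is the least dimension of a summand in the tensor product of the simple $\mathfrak{sl}_2(\mathbb{C})$-modules of dimensions $\kappa_i$. Therefore
\begin{equation}\label{eq:drop}
\dim[A_\kappa]_{(T-w+1)/2}>\dim[A_\kappa]_{(T+w+1)/2}.
\end{equation}
Call $\kappa$ \emph{admissible} for $q$ if $\kappa_i\leq\lceil d_i/q\rceil$ for all $i$. Put
\[
R_q(\kappa)=\sum_{i=0}^n\bigl(q-1-|d_i-q\kappa_i|\bigr),\qquad \alpha_i=\max\{d_i-q\kappa_i,0\}.
\]
Summing over $i$ gives
\begin{equation}\label{eq:socle}
t=qT(\kappa)+2|\alpha|+R_q(\kappa).
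\end{equation}
If $q\kappa_j\leq d_j$ and $\kappa_i=\lceil d_i/q\rceil$ for all $i\neq j$, then also
\begin{equation}\label{eq:oneside}
R_q(\kappa)=\tau_j-d_j+q(w_j(\kappa)+1)-1.
\end{equation}
Our criterion is the condition
\begin{equation}\label{eq:star}
R_q(\kappa)\leq(w(\kappa)+1)(q-1)\quad\text{for all $q$ and all admissible $\kappa$.}\tag{$\star$}
\end{equation}
It is automatic for $q>t$, so it is a finite check. The inequalities with $w(\kappa)=1$ amount to LaClair's criterion for the weak Lefschetz property~\cite{La}. The next proof extends his construction to forms of higher degree. Frobenius powers of relations were used earlier in~\cite{KV,Co}.

\begin{proposition}\label{pro:fail}
If the inequality \eqref{eq:star} fails for $q$ and an admissible $\kappa$, then no form of degree $w(\kappa)$ has maximal rank on $A_{\dd}$.
\end{proposition}
\begin{proof}
Let $f$ have degree $w=w(\kappa)$, and write $f^q=F(x^q)$, where $x^q=(x_0^q,\ldots,x_n^q)$. By \eqref{eq:drop}, $F$ kills a nonzero $G\in[A_\kappa]_{(T-w+1)/2}$. Put $g=x^\alpha G(x^q)$. Then $f^qg=0$ in $A_{\dd}$, and $g\neq0$ because $\alpha_i+q(\kappa_i-1)<d_i$ for all $i$. Hence $f$ kills a nonzero element $f^jg$ with $j<q$. By \eqref{eq:socle}, its degree $i$ satisfies
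\[
2i+w\leq t-R_q(\kappa)+(w+1)(q-1)+1\leq t.
\]
Now apply Lemma~\ref{lem:middle}.
\end{proof}

\begin{lemma}\label{lem:residues}
Suppose $\dd$ is balanced and $A_{\dd}$ has the weak Lefschetz property. Fix $q$, and let $\kappa_i=\lceil d_i/q\rceil$ and $r_i=(d_i-1)\bmod q$. Then:
\begin{enumerate}
\item[(i)] $w_j(\kappa)\leq1$ for all $j$;
\item[(ii)] if $T(\kappa)$ is even, then $\sigma_q(\dd)\leq2q-2$; and
\item[(iii)] if $T(\kappa)$ is odd, then $\sigma_q(\dd)\leq q+2r_j$ whenever $d_j>q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:fail}, $R_q\leq2q-2$ on admissible vectors with $w=1$. If $w_j(\kappa)\geq2$, lower $\kappa_j$ until $w_j=1$. Then $w=1$, while \eqref{eq:oneside} gives $R_q\geq2q-1$. This proves (i), and (ii) follows because $R_q(\kappa)=\sigma_q(\dd)$.

In (iii), every $w_i(\kappa)\leq0$ by parity. Lowering $\kappa_j$ by one therefore gives $w=1$, and it replaces the term $r_j$ of $R_q$ by $q-2-r_j$.
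\end{proof}

\subsection{Large characteristics}

The case $M=t$ of the following bound is \cite[Theorem~3.6(ii)]{Co}.

\begin{proposition}\label{pro:large}
Let $M\geq1$. If $2p>t+M$, then a general product of any type with all exponents at most $M$ has maximal rank on $A_{\dd}$.
\end{proposition}
\begin{proof}
After adding a linear factor if necessary, it suffices to prove nondegeneracy. Branches have socle degree at most $t$, so by Proposition~\ref{pro:merge} we may assume that all pairs are inert. Three or more entries would then give $t\geq2p-1$, and the case of one entry is trivial. So the algebra is $K[x,y]/(x^\mu,y^\lambda)$ with $\lambda\geq\mu$ and $p\mid\lambda$. Hence $M+\mu\leq p+1$.

Let the product have degree $k$, and let $i=(t-k)/2\geq0$. If $i\geq\mu-1$, then $y^k$ is nondegenerate. Otherwise take $f=\prod(y+c_jx)^{e_j}$. By the dual Jacobi--Trudi identity, its determinant is, up to sign, the Schur polynomial of the rectangle with $\mu-1-i\leq k$ rows and $i+1$ columns, evaluated with each $c_j$ repeated $e_j$ times.

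The lexicographically largest monomial in the $c_j$ comes from the tableaux that use the copies of $c_1$ in the first $e_1$ rows, those of $c_2$ in the next $e_2$ rows, and so on. Only the last group of rows, say the $j$th, allows any choice. By the hook-content formula, the number of choices divides a product of integers between $1$ and $e_j+i\leq M+\mu-2<p$. So the determinant is nonzero.
\end{proof}

\section{The presence of maximal rank in degrees one and two}\label{sec:two}

A \emph{block} of $A_{\dd}$ is a summand in a fixed decomposition into graded cyclic modules over $K[x_0+\cdots+x_n]$. We use the following fact.

\begin{lemma}[{\cite[Proposition~5.4]{KMRR1}}]\label{lem:centre}
A block of length $c$ prime to $p$ has its last nonzero component in degree $(t+c-1)/2$.
\end{lemma}

The first step of the next proof follows the descent in~\cite{La}. We keep the kernel elements that it produces and then compute their pairings.

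\begin{proposition}\label{pro:two}
If $\dd$ satisfies \eqref{eq:star}, then $A_{\dd}$ has the weak Lefschetz property. If moreover $t$ is even, then $\dd$ satisfies $P_2$.
\end{proposition}
\begin{proof}
Let $A=A_{\dd}$, $\ell=\sum x_i$, and $V=\ker(\times\ell)$. In this proof we also allow $q=1$, with $\kappa=\dd$ and $R_1(\kappa)=0$.

\emph{(i) Spanning the kernel.} For a vector $\beta$ with $0\leq\beta_i<\min\{q,d_i\}$, put $\kappa_i=\lceil(d_i-\beta_i)/q\rceil$. This $\kappa$ is admissible, and $\beta\geq\alpha$. The map $G\mapsto x^\beta G(x^q)$ embeds $A_\kappa$ in $A$ and carries the sum $L$ of the variables to $\ell^q$. Moreover, $A$ is the direct sum of the images. So $V\cap\ell^{q-1}A$ is spanned by the elements
\[
v=\ell^{q-1}g,\qquad g=x^\beta G(x^q),
\]
where $G$ spans the last component of a block of $A_\kappa$, say of length $c$. If $p\mid c$, then $v\in\ell^{pq-1}A$. Letting $q$ run through $1,p,p^2,\ldots$, we see that $V$ is spanned by those $v$ with $p\nmid c$.

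For these, $\deg G=(T(\kappa)+c-1)/2$ by Lemma~\ref{lem:centre}. Since $LG=0$, the highest power of the $j$th variable in $G$ is $\kappa_j-1$. Thus $\deg G\geq\kappa_j-1$ for every $j$, and so $c\geq w(\kappa)$. By \eqref{eq:socle},
\[
2\deg v-t=2(|\beta|-|\alpha|)+\bigl((c+1)(q-1)-R_q(\kappa)\bigr)+(c-1).
\]
All three terms are non-negative, which gives the weak Lefschetz property. Assume now that $t$ is even. Then $[V]_{t/2}$ is spanned by the family $\mathcal V$ of those $v$ with
\[
\beta=\alpha,\qquad c=w(\kappa)=1,\qquad R_q(\kappa)=2(q-1).
\]
For such $q$ and $\kappa$, let $r_i=q-1-|d_i-q\kappa_i|$. Then $0\leq r_i<q$ and $|r|=2(q-1)$.

\emph{(ii) A nonzero coefficient.} We claim that $x^r$ has a nonzero coefficient in $(\ell h)^{q-1}$ for a general linear form $h$. By Lemma~\ref{lem:coins}, it suffices to prove $\sum(r_i\bmod q')\leq2(q'-1)$ for each power $q'$ of $p$ with $1<q'<q$. This sum has the form $bq'-2$, so suppose $b\geq3$.

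Let $u=q/q'$. Let $q'\kappa'_i$ be the multiple of $q'$ closest to $d_i$ in the closed interval between $d_i$ and $q\kappa_i$. Then $\kappa'$ is admissible for $q'$, and $R_{q'}(\kappa')=bq'-2$. With $j_i=|\kappa'_i-u\kappa_i|$, we have $r_i=q'(u-1-j_i)+(r_i\bmod q')$. Summing gives $\sum j_i=(n+1)(u-1)-2u+b$. Hence, for every index $l$,
\[
w_l(\kappa')\leq u\,w_l(\kappa)-n(u-1)+\sum j_i\leq b-1,
\]
and the three quantities have the same parity. Thus $w(\kappa')\leq b-1$. As $bq'-2>b(q'-1)$, this contradicts \eqref{eq:star}.

\emph{(iii) Pairing two kernels.} Fix a general $h=\sum h_ix_i$. Let $\theta$ be the substitution $x_i\mapsto(1+\varepsilon h_i)x_i$, so that $\theta(\ell)=\ell+\varepsilon h$. Consider the matrix with entries $\int v\,\theta(v')$, for $v,v'\in\mathcal V$. Primes now denote the data belonging to $v'$. Since $\theta(\ell)\theta(v')=0$,
\[
\int v\,\theta(v')=(-\varepsilon)^{q-1}\int h^{q-1}g\,\theta(v').
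\]
Divide each row by its factor $(-\varepsilon)^{q-1}$ and set $\varepsilon=0$. The entry becomes $\int h^{q-1}\ell^{q'-1}gg'$. It vanishes for $q'>q$, because $\ell^qg=0$.

Suppose $q'=q$. A monomial $x^\rho$ of $(\ell h)^{q-1}$ can contribute only if $\rho_i\equiv d_i-1-\alpha_i-\alpha'_i\pmod q$ for all $i$. If $\kappa_i=\kappa_i'$, this residue is $r_i=r_i'$. If $\kappa_i\neq\kappa'_i$, then these are the floor and the ceiling of $d_i/q$. In that case the residue is $q-1$, whereas $r_i+r_i'=q-2$. So $\kappa\neq\kappa'$ would force $|\rho|>(|r|+|r'|)/2=2(q-1)$, and the entry is zero. For $\kappa=\kappa'$ only $\rho=r$ contributes, and the entry is the coefficient from (ii) times $\int GG'$, computed in $A_\kappa$.

For fixed $q$ and $\kappa$, the matrix $(\int GG')$ is nonsingular. Indeed, the blocks of length one span a complement in $\ker L$ to $\ker L\cap\operatorname{im}L$, which is the radical of the pairing on $\ker L$. Our matrix is thus block triangular with nonsingular diagonal blocks. So $[V]_{t/2}$ and $\theta([V]_{t/2})$ are perfectly paired for general $\varepsilon$.

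Finally, suppose $\ell\,\theta(\ell)y=0$ with $y\in[A]_{t/2-1}$. Then $\theta(\ell)y$ lies in $[V]_{t/2}$ and is orthogonal to $\theta(V)$, so it is zero. As $\theta(\ell)$ has maximal rank, $y=0$.
\end{proof}

\section{The presence of maximal rank with a dominating degree}\label{sec:dom}

In this section $d_0$ dominates. Put $\tau=\tau_0$ and $k_0=d_0-\tau+1\geq2$. For $k\equiv t\pmod2$, the integer $m$ of Proposition~\ref{pro:many} is given by $k=k_0+2m$. In particular, $P_k$ holds for $k<k_0$. Let $B=A_{(d_1,\ldots,d_n)}$, and let $B_{\leq m}$ be the sum of its components of degree at most $m$.

\begin{lemma}\label{lem:hankel}
Let $f$ be a form of degree $k_0+2m$, where $m\geq0$, such that $P=f(1,x_1,\ldots,x_n)$ is a unit of $B$. Then $f$ is nondegenerate if and only if the pairing $\int uv/P$ is perfect on $B_{\leq m}$.
\end{lemma}
\begin{proof}
The relevant map goes from degree $\tau-1-m$ to degree $d_0+m$. Setting $x_0=1$ identifies it with $\times P:B_{\leq\tau-1-m}\to B/B_{\leq m}$. Its kernel corresponds to the $u\in B_{\leq m}$ with $u/P\in B_{\leq\tau-1-m}=(B_{\leq m})^\perp$.
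\end{proof}

\begin{lemma}\label{lem:first}
Condition \eqref{eq:star} implies
\begin{equation}\label{eq:sigma}
\sigma_q(d_1,\ldots,d_n)\leq k_0(q-1)\quad\text{for all }q,
\end{equation}
and \eqref{eq:sigma} implies $P_{k_0}$.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:sigma} fails for $q$. Take $\kappa_i=\lceil d_i/q\rceil$ for $i\geq1$, and $\kappa_0=k_0+\sum_{i\geq1}(\kappa_i-1)$. Then $q\kappa_0\leq d_0$ and $w(\kappa)=k_0$. By \eqref{eq:oneside}, $R_q(\kappa)=(k_0+1)(q-1)+1$, so \eqref{eq:star} fails.

Now assume \eqref{eq:sigma}, and take $P=\prod_{j=1}^{k_0}(1-\sum_ic_{ij}x_i)$. Each way of writing $(d_1-1,\ldots,d_n-1)$ as a sum of $k_0$ vectors gives its own monomial in the $c_{ij}$ in $\int1/P$. Its coefficient is the product of the multinomial coefficients. So Lemmas~\ref{lem:coins} and~\ref{lem:hankel} give $P_{k_0}$.
\end{proof}

\subsection{Lists of small width}

A \emph{descendant} of a list $S$ is obtained by replacing two entries by their top piece, any number of times (possibly zero), and deleting ones. This preserves $\tau(S)$. We say that $S$ has \emph{width at most $g$} if $\sigma_q(S')\leq g(q-1)$ for all $q$ and all descendants $S'$. This property passes to sublists and to descendants.

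\begin{proposition}\label{pro:width}
Let $\dd=(d_0,S,U)$ with $d_0$ dominating, and let $k=k_0+2m$ with $m\geq0$. Suppose $S$ has width at most $g$ and
\[
g+\#U\leq k_0+\min\{m,1\}.
\]
Then $\dd$ satisfies $P_k$.
\end{proposition}
\begin{proof}
We use induction on $\dim A_{\dd}$. For $m=0$, apply Lemma~\ref{lem:first}. So let $m\geq1$. We note that
\begin{equation}\label{eq:count}
\text{if $a\in S$ and $2\leq a\leq Q$, then $Q$ divides at most $g-1$ other entries of $S$,}
\end{equation}
for every power $Q$ of $p$. This follows from $\sigma_Q(S)\leq g(Q-1)$.

If all pairs in $S$ are inert, then \eqref{eq:count}, applied to the smallest entry, gives $\#S\leq g$. Hence $n\leq k_0+m$, and Proposition~\ref{pro:many} applies.

Otherwise, among the pairs $a,b$ in $S$ that are not inert, merge one for which $\gcd(a-1,b-1)$ has the least $p$-adic valuation. The top branch satisfies the hypotheses. For a piece $(\lambda,\mu)$ of depth $s\geq1$, remove $a,b$ from $S$ and add $\lambda,\mu$ to $U$. The parameters become $k_0+2s$ and $m-s$. Then either $m-s<0$, or the hypotheses hold again, or $s=m=1$. By Proposition~\ref{pro:merge} and Lemma~\ref{lem:first}, it remains to prove in the last case that
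\[
\sigma_q(\lambda,\mu)+\sigma_q(S\setminus\{a,b\})+\sigma_q(U)\leq(k_0+2)(q-1).
\]

By \eqref{eq:piece}, $\sigma_q(\lambda,\mu)\equiv\sigma_q(a,b)-2\pmod q$. Also $\sigma_q(\lambda,\mu)\leq2q-2$. So if $\sigma_q(a,b)>0$, then $\sigma_q(\lambda,\mu)\leq\sigma_q(a,b)+q-2$, and the inequality follows.

If $\sigma_q(a,b)=0$, then $a\equiv b\equiv1\pmod q$. By the choice of the pair, every $c\in S$ with $c\not\equiv1\pmod q$ forms an inert pair with $a$. As $p\nmid a$, each such $c$ is divisible by the least power $Q\geq a$. By \eqref{eq:count} there are at most $g-1$ of them. Thus the left side is at most $(2+g-1+\#U)(q-1)$, as required.
\end{proof}

\subsection{Characteristic two}

When $p=2$, the derivative of $1/P$ has a Frobenius power as its denominator. This permits an induction that halves the exponents.

\begin{lemma}\label{lem:char2}
Let $p=2$, $B=K[x_1,\ldots,x_n]/(x_1^{a_1+1},\ldots,x_n^{a_n+1})$, $k>2m\geq0$, and $h\geq0$. Suppose
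\[
\sum_i(a_i\bmod q)\leq(k-2m)(q-1)+h\quad\text{for all }q.
\]
Let $P$ be the polynomial of degree at most $k$ with indeterminate coefficients, and extend scalars to a field containing them. Then no nonzero $u\in B_{\leq m}$ satisfies $\int uv/P=0$ for all $v\in B_{\leq m+h}$.
\end{lemma}
\begin{proof}
We use induction on $|a|$, the case $a=0$ being trivial.

Suppose $h>0$ and that such a $u$ exists. Choose a nonzero $a_i$ of least $2$-adic valuation. If $x_iu\neq0$, then testing against multiples of $x_i$ gives a counterexample with $a_i$ and $h$ both lowered by one. The hypothesis persists, since each sum either decreases by one or changes from $0$ to $q-1$. If $x_iu=0$, then $u=x_i^{a_i}u'$ with $u'$ free of $x_i$, and $u'$ is a counterexample with $a_i$ replaced by $0$.

Now let $h=0$. We claim that the functions $\int x^\beta/P$, for $\beta\leq a$ and $|\beta|\leq2m$, are algebraically independent. If not, their Jacobian matrix has dependent rows. So some nonzero $u\in B_{\leq2m}$ satisfies $\int uv/P^2=0$ for all $v$ of degree at most $k$.

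Write $u=\sum x^\gamma u_\gamma(x^2)$ over $\gamma\in\{0,1\}^n$, and fix a $\gamma$ whose term is nonzero. Write $a=\gamma+\delta+2b$ with $\delta\in\{0,1\}^n$. Let $o\leq k-2m$ be the number of odd $a_i$, and put
\[
m'=\lfloor m-|\gamma|/2\rfloor,\qquad h'=\lfloor(k-2m-o)/2\rfloor.
\]
We have $P^2=\widetilde P(x^2)$, where $\widetilde P$ again has algebraically independent coefficients. Since $|\delta|\leq o+|\gamma|$, we may take $v=x^\delta v'(x^2)$ for any $v'$ of degree at most $m'+h'$. This gives $\int u_\gamma v'/\widetilde P=0$ in the algebra belonging to $b$, where $u_\gamma$ is nonzero and has degree at most $m'$.

The hypothesis for $2q$ gives $\sum(\lfloor a_i/2\rfloor\bmod q)\leq(k-2m)(q-1)+h'$. At most $|\gamma|$ of the $b_i$ differ from $\lfloor a_i/2\rfloor$. Hence $\sum(b_i\bmod q)\leq(k-2m')(q-1)+h'$. This contradicts the induction hypothesis and proves the claim.

It now suffices to find any linear functional $\varphi$ on $B$ such that $\varphi(uv)$ is a perfect pairing on $B_{\leq m}$. Take a general functional on $K[x_i]/(x_i^{a_i+1})$. For each $s\leq a_i$ it pairs the polynomials of degree at most $s$ perfectly, because the coefficient of $x_i^s$ does. So it has orthogonal polynomials of degrees $0,\ldots,a_i$, with nonzero norms. Let $\varphi$ be the tensor product of these functionals. The products of orthogonal polynomials of total degree at most $m$ form an orthogonal basis of $B_{\leq m}$ with nonzero norms.
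\end{proof}

\begin{proposition}\label{pro:char2}
If $p=2$, $d_0$ dominates, and \eqref{eq:sigma} holds, then $A_{\dd}$ has the maximal rank property.
\end{proposition}
\begin{proof}
For $k\equiv t\pmod2$, a general form of degree $k$ is nondegenerate, by Proposition~\ref{pro:many} if $k<k_0$ and by Lemmas~\ref{lem:hankel} and~\ref{lem:char2} otherwise. For the other parity, apply this to $\dd'=(d_0+1,d_1,\ldots,d_n)$, which also satisfies \eqref{eq:sigma}. Multiplication by $x_0$ embeds $A_{\dd}(-1)$ in $A_{\dd'}$. So a general form of degree $k$ is injective on $[A_{\dd}]_{(t-1-k)/2}$, and Lemma~\ref{lem:middle} applies.
\end{proof}

\section{The presence of maximal rank for balanced degrees}\label{sec:bal}

Repeated merging turns a balanced list into lists with a dominating entry. The weak Lefschetz property bounds the widths that appear at that point.

\begin{theorem}\label{thm:balanced}
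Suppose $\dd$ is balanced and $A_{\dd}$ has the weak Lefschetz property. Then a general product of $k$ linear forms has maximal rank for every $k\geq3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:middle}, it suffices to prove $P_k$ for $k\geq3$ with $k\equiv t\pmod2$. We use induction on $\dim A_{\dd}$. Let $d_0\geq\cdots\geq d_n\geq2$.

The pair $(d_0,d_1)$ is not inert. For if $q\mid d_0$ and $q\geq d_1$, then Lemma~\ref{lem:residues}(i) gives $d_0=q$. Then $\sigma_q(\dd)=t\geq2q-1$, contrary to part (ii) of that lemma.

Let $a$ be the smallest of $d_1,\ldots,d_n$ such that $(d_0,a)$ is not inert. Write $\dd=(d_0,a,S)$ and merge $d_0$ with $a$. By Proposition~\ref{pro:merge} and induction, we need only consider a branch $(\lambda,\mu,S)$ with a dominating entry. That entry is $\lambda$ or belongs to $S$. We may assume $k\geq k_0$ for this branch, and then $k\geq3$ gives $k_0+\min\{m,1\}\geq3$. We apply Proposition~\ref{pro:width} with $g+\#U=3$.

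\emph{(i) The entry $\lambda$ dominates.} Take $U=(\mu)$. We show that $S$ has width at most $2$. Suppose that $\sigma_q(S')\geq2q-1$ for a descendant $S'$, which then has at least three entries.

The list $(d_0,a,S')$ has the weak Lefschetz property by Proposition~\ref{pro:merge}(ii). It has socle degree $t$, so neither $d_0$ nor $a$ dominates it. Each entry of $S'$ is at most $\tau(S)\leq\lambda-\mu\leq d_0+a-2$. So the list is balanced.

By Lemma~\ref{lem:residues}(ii), its $T(\kappa)$ is odd, and so some entry exceeds $q$. Merging entries that are at most $q$ cannot produce such an entry, so $d_0>q$. Lemma~\ref{lem:residues}(iii), applied to $d_0$, gives $\sigma_q(a,S')\leq2q-1$. Hence $a\equiv1\pmod q$, and in particular $a>q$. Applying the same statement to $a$ gives $\sigma_q(d_0,a,S')\leq q$, a contradiction.

\emph{(ii) An entry $c$ of $S$ dominates.} Write $S=(c,S_0)$ and take $U=(\lambda,\mu)$. We show that $S_0$ has width at most $1$. Suppose that $\sigma_q(S')\geq q$ for a descendant $S'$ of $S_0$. Then $S_0$ has at least two entries, and $\tau(S_0)\geq q$. By dominance and \eqref{eq:piece},
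\[
d_0\geq c\geq\lambda+\mu-1+\tau(S_0)\geq d_0-a+1+\tau(S_0).
\]
So $a$, $c$, and $d_0$ all exceed $\tau(S_0)\geq q$. The entries of $S_0$ are smaller than $a$, so they form inert pairs with $d_0$. Thus $p\mid d_0$.

The list $\dd'=(d_0,a,c,S')$ has the weak Lefschetz property, and its largest entry is $d_0$. For each of its entries,
\begin{equation}\label{eq:slack}
\tau'_j-d'_j\geq a+c-2+\tau(S_0)-d_0\geq2q-1.
\end{equation}
In particular, $\dd'$ is balanced. Define $\kappa$ and $r$ for $\dd'$ as in Lemma~\ref{lem:residues}, and let $\rho_1\leq\rho_2\leq\rho_3$ be the values of $r_j$ at the entries $d_0,a,c$. Then $\rho_3\geq1$, since $p\mid d_0$. Therefore
\[
\sigma_q(\dd')\geq q+\rho_1+\rho_2+\rho_3>q+2\rho_1.
\]
By Lemma~\ref{lem:residues}, $T(\kappa)$ is even and $\sigma_q(\dd')\leq2q-2$. Hence $\rho_1\leq q-3$. Moreover,
\[
\tau'_j-d'_j=q(1-w_j(\kappa))+\sigma_q(\dd')-2r_j-1,
\]
so \eqref{eq:slack} and parity give $w_j(\kappa)\leq-1$ for all $j$.

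Lower by one each of the two coordinates of $\kappa$ that belong to $\rho_1$ and $\rho_2$. The result is admissible, has $w=1$, and satisfies
\[
R_q\geq q+\rho_3+(q-2-\rho_2)+(q-2-\rho_1)\geq2q-1.
\]
This contradicts Proposition~\ref{pro:fail}.
\end{proof}

\section{Conclusions}\label{sec:conc}

In this section $d_0\geq\cdots\geq d_n\geq2$ and $\tau=\sum_{i\geq1}(d_i-1)$. The preceding results give the following classification.

\begin{theorem}\label{thm:main}
If $A_{\dd}$ has the maximal rank property, then $\dd$ satisfies \eqref{eq:star}. The converse holds in each of the following cases:
\begin{enumerate}
\item[(i)] $d_0\leq\tau$;
\item[(ii)] $d_0\geq\tau+n-2$;
\item[(iii)] $p=2$.
\end{enumerate}
In particular, it holds in at most four variables. In cases {\rm(i)} and {\rm(ii)}, the forms of maximal rank may be taken to be products of linear forms.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{pro:fail}. Assume \eqref{eq:star}. If $d_0\leq\tau$, then Proposition~\ref{pro:two} and Theorem~\ref{thm:balanced} give $P_k$ for all $k\equiv t\pmod2$, and Lemma~\ref{lem:middle} finishes the proof.

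So let $d_0$ dominate. Lemma~\ref{lem:first} gives \eqref{eq:sigma} and $P_{k_0}$. In case (ii) we have $k_0\geq n-1$, so Proposition~\ref{pro:many} gives all the other $P_k$. Case (iii) is Proposition~\ref{pro:char2}.
\end{proof}

For balanced degrees the answer has a simpler form. Call $\dd$ \emph{exceptional} if $n=3$, three of its entries are divisible by $p$, and the remaining entry equals $2$ (for odd $p$) or is even (for $p=2$).

\begin{theorem}\label{thm:wlp}
Suppose $d_0\leq\lceil t/2\rceil$. Then $A_{\dd}$ has the maximal rank property if and only if it has the weak Lefschetz property and $\dd$ is not exceptional.
\end{theorem}
\begin{proof}
We may assume the weak Lefschetz property. If $\dd$ is exceptional, then $\sigma_p(\dd)=3p-2$. By Lemma~\ref{lem:residues}, the vector $\kappa_i=\lceil d_i/p\rceil$ has $w(\kappa)=2$, so \eqref{eq:star} fails.

Conversely, suppose \eqref{eq:star} fails for $q$ and $\kappa$. Proposition~\ref{pro:fail} and Theorem~\ref{thm:balanced} force $w(\kappa)=2$. So $T(\kappa)$ is odd and $R_q(\kappa)\geq3q-2$.

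If $\kappa_j<\lceil d_j/q\rceil$, then raising $\kappa_j$ by one lowers $R_q$ by at most $q-2$. The new vector cannot have $w=1$, so $w_j(\kappa)=2$. This can hold for only one $j$, and raising that $\kappa_j$ to $\lceil d_j/q\rceil$ contradicts Lemma~\ref{lem:residues}(i). Thus $\kappa_i=\lceil d_i/q\rceil$ for all $i$.

By Lemma~\ref{lem:residues}(i) and parity, all $w_j(\kappa)\leq0$. So at least three entries of $\dd$ exceed $q$. By part (iii) of that lemma, every entry exceeding $q$ is divisible by $q$, and $\sigma_q(\dd)=3q-2$. Every entry therefore contributes at least $1$ to $\sigma_q(\dd)$, and three of them contribute $q-1$. So there is exactly one further entry, and it contributes $1$. Hence $\dd$ is exceptional. Now apply Theorem~\ref{thm:main}.
\end{proof}

The exception does occur. For odd $p$, the algebra $A_{(2p,2p,2p,2)}$ has the weak Lefschetz property by \cite[Example~1.3]{KMRR2}. It has forms of maximal rank in every degree but two.

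\begin{theorem}\label{thm:equal}
Let $\dd=(d,\ldots,d)$ with $d\geq2$ and $n\geq1$, so that $t=(n+1)(d-1)$.
\begin{enumerate}
\item[(i)] The algebra $A_{\dd}$ has the maximal rank property if and only if it has the weak Lefschetz property.
\item[(ii)] Let $n\geq4$ and $1\leq M\leq t$. General products of all types with exponents at most $M$ have maximal rank if and only if $p>(t+M)/2$.
\end{enumerate}
In particular, for $n\geq4$ the maximal rank property holds if and only if $p>\lceil t/2\rceil$.
\end{theorem}
\begin{proof}
(i) For $n=1$, both properties hold by Proposition~\ref{pro:many}. For $n\geq2$ the list is balanced. It is exceptional only if $p=2$, $n=3$, and $d$ is even, and then the weak Lefschetz property fails by Lemma~\ref{lem:residues}(ii). So Theorem~\ref{thm:wlp} applies.

(ii) Sufficiency is Proposition~\ref{pro:large}. For necessity, we use \cite[Theorem~6.4]{KV}: for $n\geq4$, the weak Lefschetz property holds exactly when $p>\lceil t/2\rceil$. Thus $p>d$, and $\ell^p=0$ for every linear form $\ell$. Suppose $2p\leq t+M$. Let $e=\min\{M,p\}$, and let $j\geq0$ be least with $\ell^{j+e}=0$. Then $\ell^j\neq0$ and $2j+e\leq2p-e\leq t$. So $\ell^e$ does not have maximal rank.
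\end{proof}

Theorem~\ref{thm:main} leaves open the case in which $p$ is odd, $n\geq4$, and $\tau<d_0<\tau+n-2$. Proposition~\ref{pro:width} settles it when $(d_1,\ldots,d_n)$ has width at most $k_0$. However, passing to a descendant can increase $\sigma_q$, so we cannot deduce this width bound from \eqref{eq:sigma}. We expect that no new obstruction appears.

\begin{conjecture}
For all $p$ and $\dd$, the algebra $A_{\dd}$ has the maximal rank property if and only if $\dd$ satisfies \eqref{eq:star}.
\end{conjecture}

\end{document}
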